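\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ADV}{\mathrm{ADV}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\E}{\mathbb E}

\title{The Competitive Ratio of Online $3$-Taxi Is $21+4\sqrt5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online $k$-taxi problem, $k$ taxis in a metric space carry passengers who arrive one at a time, and only the distance driven without a passenger is charged. The optimal competitive ratio on general metrics has been known only for $k\le2$.

We determine it for three taxis. On every metric space, we give a deterministic algorithm whose cost is at most $21+4\sqrt5\approx29.94$ times the optimum, with no additive term. This matches a lower bound of Coester and Tudose. The recent general bounds of Coester, Huang and Poon give $6561$ for three taxis, or $81$ with randomization. Our algorithm works in phases. Within a phase it moves only one of its two idle taxis, and an inequality on triples of offline solutions lets it start a new phase without any loss in the ratio.

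We also show, for every $k$, that the Coester--Tudose lower bound holds for randomized algorithms against adaptive online adversaries. Hence $21+4\sqrt5$ is the exact ratio for three taxis in that model too.
\end{abstract}

\section{Introduction}

In the $k$-taxi problem of Fiat, Rabani and Ravid~\cite{FRR90}, an online algorithm controls $k$ taxis in a metric space. A request consists of a pickup point and a drop-off point. Before it sees the next request, the algorithm must send a taxi to the pickup point, and this taxi ends up at the drop-off point. The algorithm pays for the drive to the pickup point. The ride itself is the same for every algorithm and is free.

When each pickup point equals its drop-off point, this is the $k$-server problem, whose deterministic competitive ratio is now known to be exactly $k$~\cite{MMS90,CKZ26}. Free rides make the ratio exponential in $k$, and also much harder to pin down. Two taxis have ratio $9$~\cite{CK19}. Three taxis are the first case in which an algorithm must choose between several idle taxis, and even the finiteness of the ratio was open for 35 years~\cite{CP25}. We find its exact value.

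\subsection{Related Work and Known Results}

Coester and Koutsoupias~\cite{CK19} showed that on hierarchically well-separated trees (HSTs) the randomized ratio against adaptive online adversaries is $2^k-1$. Buchbinder, Coester and Naor~\cite{BCN20} proved that Double Coverage attains this bound deterministically. They also showed that its ratio on general trees grows with the depth. For finite metrics, there are randomized algorithms whose ratios depend on the number of points or the aspect ratio~\cite{CK19,BCN20,GKP24}.

On general metrics, Coester and Poon~\cite{CP25} gave a deterministic $O(1)$-competitive algorithm for three taxis. Coester, Huang and Poon~\cite{CHP26} then obtained, for every $k$, a randomized ratio of $9^{k-1}$ against adaptive online adversaries and a deterministic ratio of $81^{k-1}$.

The best lower bound comes from chasing sets of size $k$, or equivalently from traversing layered graphs of width $k$~\cite{FFKRRV98}, a problem that reduces to $k$-taxi~\cite{CK19}. Let
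\begin{equation}\label{eq:Dk}
D_1=1,\qquad D_{k+1}=2D_k+3+\sqrt{8D_k+8},
\end{equation}
so that $D_2=9$ and $D_3=21+4\sqrt5$. Coester and Tudose~\cite{CT26} proved that no deterministic algorithm for either problem has ratio below $D_k$. They gave a matching algorithm for chasing sets of size $3$. For $k$-taxi against adaptive online adversaries, the known lower bounds are $2^k-1$~\cite{CK19} and, when $k=2$, the value $9$~\cite{CHP26}.

\subsection{Our Contribution}

Our main result is an optimal algorithm for three taxis.

\begin{theorem}\label{thm:upper}
On every metric space, there is a deterministic online algorithm for the $3$-taxi problem whose cost on every request sequence is at most $(21+4\sqrt5)\cdot\OPT$.
\end{theorem}

Our second result extends the deterministic lower bound to randomized algorithms.

\begin{theorem}\label{thm:lower}
For every $k$, every randomized algorithm for the $k$-taxi problem in $\ell_1$ has competitive ratio at least $D_k$ against an adaptive online adversary.
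\end{theorem}

\begin{cor}
The competitive ratio of the $3$-taxi problem on general metrics is exactly $21+4\sqrt5$, both for deterministic algorithms and for randomized algorithms against adaptive online adversaries.
\end{cor}

Thus three taxis have the same deterministic ratio as chasing sets of size three, although the offline taxis can be in unboundedly many relevant configurations at once. It also follows that the bound $9^{k-1}$, which is tight for $k\le2$, is not tight for $k=3$. We expect the ratio to be $D_k$ for every $k$, but we do not prove an upper bound for $k\ge4$.

\paragraph{Techniques.}
As in~\cite{CK19,CP25}, we single out the taxi that served the last request. This turns the problem into a game with two servers. Our algorithm keeps a clock whose value certifies a lower bound on the offline cost, through one inequality for each \emph{pair} of offline solutions. These inequalities are modeled on the slack terms in analyses of the generalized work function algorithm~\cite{Burley96,Sitters14}.

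Within a phase, the algorithm follows solutions that use only one server, and it changes between them by a form of the classical doubling rule. When a pair inequality becomes tight and no such change helps, it turns the clock back slightly and starts a new phase. Phase-based algorithms usually lose a constant factor at each restart, which we cannot afford. The main new ingredient is an inequality on \emph{triples} of offline solutions (Lemma~\ref{lem:triple}). It implies that a tight pair either can be served by a one-server solution, or consists of two configurations so close together that the restart is already paid for. Its proof uses only that three solutions serving the same request share a point. With more servers we would need several shared points, and this is where our argument stops.

The lower bound uses the recursive two-branch instance of~\cite{FFKRRV98,CT26}. An online adversary must commit to its branch before it learns how the algorithm behaves. We let it fix in advance the number of branch changes after which it stops. A weighted average, with weights from a linear recurrence of the kind familiar from linear search~\cite{BCR93}, shows that one such choice succeeds.

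\subsection{Organization}

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:relay} reformulates the $3$-taxi problem as a two-server game. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:pre}

\paragraph{The $k$-Taxi Problem.}
A configuration is a multiset of $k$ points of a metric space $(M,d)$. The online and offline algorithms start in the same configuration. To serve request $(r_t,s_t)$, an algorithm moves to a configuration containing $r_t$ and pays the total distance moved. One taxi is then relocated from $r_t$ to $s_t$ for free. A deterministic algorithm is $\rho$-competitive if $\ALG\le\rho\cdot\OPT+b$ on all request sequences, for some constant $b$. An \emph{adaptive online adversary}~\cite{BBKTW94} chooses each request knowing the algorithm's earlier moves, and serves it immediately with its own taxis. Against it, the requirement is $\E[\ALG]\le\rho\cdot\E[\ADV]+b$.

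\paragraph{Lazy Algorithms.}
An algorithm is \emph{lazy} if it moves only when no taxi is at the pickup point, and then moves a single taxi there. By postponing movements, every algorithm can be made lazy, online and without increasing its cost. We embed $M$ isometrically into a normed space and let our algorithm use all points of that space. Its lazy version stays in $M$.

\paragraph{Matching Distance.}
For multisets $X,Y$ of equal size, $d(X,Y)$ is the cost of a minimum perfect matching between them. By linear programming duality,
\begin{equation}\label{eq:dual}
d(X,Y)=\max_f\big(f(X)-f(Y)\big),
\end{equation}
where $f$ ranges over $1$-Lipschitz functions and $f(X)=\sum_{x\in X}f(x)$. In particular $d(X+v,Y+v)=d(X,Y)$, where $X+v$ denotes $X$ with the point $v$ added.

\section{The Relay Game}\label{sec:relay}

In the \emph{relay game}, a player controls two servers and receives a sequence of \emph{arcs}. An arc $(u,v)$ has length $d(u,v)$, and the player handles it in one of two ways:
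\begin{itemize}
\item It \emph{pays} the arc. The cost is the length of the arc.
\item It \emph{rides} the arc. One server moves to $u$, at a cost equal to the distance moved, and is then carried to $v$ for free.
\end{itemize}
The online player may also move its servers at any time, paying the distance. It may also \emph{cut} an arriving arc $(u,v)$ at a point $z$ of the segment from $u$ to $v$, and handle $(u,z)$ and $(z,v)$ as two successive arcs.

A \emph{schedule} is a way of handling the arcs so far (after cutting) from the initial position: each arc is paid, ridden with the first server, or ridden with the second. There are finitely many schedules. We write $\cost(Y)$ for the total cost of a schedule $Y$. Inside a distance or a membership statement, $Y$ stands for the current positions of its servers.

\begin{lemma}\label{lem:relay}
Suppose that an online player for the relay game always has cost at most $\rho\cdot\min_Y\cost(Y)$. Then there is a $3$-taxi algorithm with $\ALG\le\rho\cdot\OPT$.
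\end{lemma}
\begin{proof}
Let $s_0$ be the initial position of one taxi, and start the two servers at the other two. For request $(r_t,s_t)$, present the arc $(r_t,s_{t-1})$.

Before this request, a lazy optimal solution has one taxi at $s_{t-1}$. Regard its other two taxis as servers. Serving the request with the taxi at $s_{t-1}$ amounts to paying the arc. Serving it with another taxi amounts to riding the arc, since the taxi left at $s_{t-1}$ takes over the role of that server. If the arc is cut, we pay both parts or ride both parts. Hence $\min_Y\cost(Y)\le\OPT$.

Now let $S$ and $S'$ be the online player's positions before and after the arc. Let $p$ be the point of the arc up to which it has been handled, and let $f$ be $1$-Lipschitz. The quantity $f(\text{servers})-f(p)$ is unchanged when a server is carried. It changes by at most the cost when a server moves or an arc is paid. By~\eqref{eq:dual}, the distance $d(S+s_{t-1},S'+r_t)$ is therefore at most the player's cost for the arc. The taxi algorithm moves from $S+s_{t-1}$ to $S'+r_t$ and ends the request in $S'+s_t$.
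\end{proof}

\begin{obs}\label{obs:drift}
Consider any two plays of the same sequence of arcs. Over any period, the distance between their positions increases by at most the sum of their costs.
\end{obs}
\begin{proof}
This is clear for moves. If exactly one play rides an arc, the distance changes by at most the length of the arc, which the other play pays. If both or neither are carried along it, the distance is unchanged.
\end{proof}

\section{The $3$-Taxi Problem on General Metrics}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper} by giving a player for the relay game. Let
\[
\kappa=1+2\sqrt5,\qquad \nu=\frac{\sqrt5}{3}.
\]
These constants satisfy
\begin{equation}\label{eq:const}
\kappa-1=6\nu,\qquad \kappa\nu=\tfrac{10}{3}+\nu,\qquad \kappa^2=21+4\sqrt5 .
\end{equation}

\subsection{The Algorithm}\label{sec:alg}

\paragraph{The Clock.}
We call an arc \emph{counted} if the algorithm pays it. The algorithm keeps a clock $T$, initially $0$, which advances by the length of each counted arc. Time is divided into phases, and the clock may be turned back when a phase begins. For schedules $Y,Y'$, possibly equal, define
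\[
R(Y)=\kappa\cdot\cost(Y)-\nu T,\qquad
\sigma(Y,Y')=\frac{R(Y)+R(Y')-d(Y,Y')}{2\nu}.
\]
Consider a period within a phase in which $Y$ and $Y'$ together incur cost $q$ and the counted arcs have total length $\ell$. By Observation~\ref{obs:drift} and $\kappa-1=6\nu$,
\begin{equation}\label{eq:growth}
\text{the change of $\sigma(Y,Y')$ over the period is at least } 3q-\ell .
\end{equation}

\paragraph{Runs.}
A phase has a \emph{base} $B$, which is the algorithm's position when the phase begins, and a \emph{reserve} $\beta\ge0$. Let $\Delta$ be the total length of the counted arcs of the current phase.

A \emph{run} $W$ is a play of the current phase that starts in $B$ and uses only one of the two servers. This server first \emph{jumps} to a point that some schedule occupies at the start of the phase. After that, each arc is either paid or ridden with this server. Let $a(W)\ge0$ be the length of the jump and $c(W)$ the remaining cost of the run. Define
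\[
\tau(W)=\tfrac32a(W)+3c(W)-\Delta,\qquad G(W)=2a(W)+3c(W).
\]
For a schedule $Y$, we likewise write $c(Y)$ for its cost within the current phase.

\paragraph{Invariants.}
The algorithm is always at the position of some run $X$, its \emph{current run}. It maintains the following invariants, where $\ALG$ is its cost so far.
\begin{enumerate}[(I1)]
\item $\sigma(Y,Y')\ge0$ for all schedules $Y,Y'$.
\item $\tau(W)\ge0$ for all runs $W$.
\item $\kappa\nu T-\ALG\ \ge\ \beta+(\nu-\tfrac23)\Delta+G(X)$.
\end{enumerate}
By the definition of $\tau$, invariant (I3) can also be written as
\begin{equation}\label{eq:bank}
\kappa\nu T-\ALG\ \ge\ \beta+\nu\Delta+a(X)+c(X)+\tfrac23\tau(X).
\end{equation}

\paragraph{Switches and Restarts.}
The algorithm has two ways of bringing a server to the endpoint $z$ of the latest arc.

In a \emph{switch}, it moves to a run $X'$ that rides the latest arc, and makes $X'$ its current run. The switch is \emph{affordable} if
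\[
d(X,X')\le G(X)-G(X').
\]

In a \emph{restart}, it moves to a schedule $Z$ that rides the latest arc, and begins a new phase whose base is the position of $Z$. Let $\varepsilon=R(Z)$, which is non-negative by (I1). The clock is turned back by $\varepsilon/(2\nu)$ and the new reserve is $\beta=\varepsilon/2$. The new current run uses the server at $z$ and has jump $0$. The restart is \emph{affordable} if, just before it,
\begin{equation}\label{eq:restart}
d(X,Z)+(1+\sqrt5)R(Z)\le\kappa\nu T-\ALG .
\end{equation}

Affordable switches and restarts preserve the invariants. For a switch this is immediate. A restart can only increase $\sigma$, and (I2) holds because $\Delta=0$. Invariant (I3) holds because turning back the clock and funding the reserve together take $\kappa\varepsilon/2+\varepsilon/2=(1+\sqrt5)\varepsilon$. We regard the first phase as beginning with a restart at the empty schedule, with $\varepsilon=0$ and with either server chosen for the current run.

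\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
Upon an arc $(u,v)$:
\begin{enumerate}[1.]
\item Let $z$ be the point of the segment from $u$ to $v$ that is farthest from $u$ such that (I1) and (I2) hold after appending $(u,z)$ as a counted arc. Pay $(u,z)$, and let $X$ pay it.
\item If $z\ne v$, make an affordable switch or restart. Then ride $(z,v)$ with the server of the current run.
\end{enumerate}
\end{minipage}}
\medskip

The choice $z=u$ is always feasible in Step~1, since an arc of length $0$ cannot decrease $\sigma$ or $\tau$. Paying an arc of length $\ell$ increases the left side of (I3) by $(\kappa\nu-1)\ell$ and the right side by $(\nu-\frac23+3)\ell$. These amounts are equal by~\eqref{eq:const}. The ride in Step~2 is free and not counted, so it leaves (I3) unchanged and cannot decrease $\sigma$ or $\tau$.

It remains to show that Step~2 can be carried out. By~\eqref{eq:growth}, the counted arc $(u,z)$ can decrease $\sigma(Y,Y')$ only if both schedules ride it. Likewise, it can decrease $\tau(W)$ only if $W$ rides it. For those that ride it, the resulting value is a constant minus $d(u,z)$. So if $z\ne v$, at least one of the following exists after Step~1:
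\begin{itemize}
\item a \emph{tight run}, that is, a run $W$ that rides the latest arc and has $\tau(W)=0$;
\item a \emph{tight pair}, that is, schedules $Y,Y'$ that both ride the latest arc and have $\sigma(Y,Y')=0$.
\end{itemize}
We treat these in Sections~\ref{sec:run} and~\ref{sec:pair}, assuming inductively that the invariants have held so far.

\subsection{The State at the Start of a Phase}

For three schedules, let $\mu(Y_1,Y_2,Y_3)$ be the smallest diameter of a set $\{y_1,y_2,y_3\}$ with $y_i\in Y_i$. It measures how far the three are from sharing a point.

\begin{lemma}\label{lem:triple}
At all times, any three schedules satisfy
\[
\sigma(Y_1,Y_2)+\sigma(Y_1,Y_3)+\sigma(Y_2,Y_3)\ \ge\ 3\mu(Y_1,Y_2,Y_3).
\]
\end{lemma}
\begin{proof}
Both sides are initially $0$, and turning back the clock only increases the left side. Consider an arc of length $\ell$. If all three schedules ride it, then afterwards $\mu=0$, and the claim follows from (I1).

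Otherwise, let $h$ be the total distance that the three schedules move to reach the start of the arc. At least one of them pays the arc, so their total cost is at least $h+\ell$. Each schedule belongs to two of the three pairs. By~\eqref{eq:growth}, the left side increases by at least $6(h+\ell)-3\ell\ge3(h+\ell)$. The distance between any two of the six servers increases by at most $h+\ell$, and therefore so does $\mu$.
\end{proof}

We use the subscript $0$ for values at the start of the current phase, after the clock has been turned back. The \emph{margin} of a schedule $Y$ is
\[
m(Y)=R_0(Y)+\beta-d(Y_0,B).
\]

\begin{lemma}\label{lem:start}
All margins are non-negative. For any schedules $Y,Y'$, there are points $y\in Y_0$, $y'\in Y'_0$ and $b\in B$ such that the diameter $\mu$ of $\{y,y',b\}$ satisfies
\begin{enumerate}[(a)]
\item $3\mu\le2\sigma_0(Y,Y')$,
\item $3\mu\le\sigma_0(Y,Y')+\dfrac{m(Y)+m(Y')}{2\nu}$.
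\end{enumerate}
\end{lemma}
\begin{proof}
Let the phase begin with a restart at $Z$. In this proof, $R$ and $\sigma$ denote values just before the clock is turned back, and $\varepsilon=R(Z)$. Then $R_0=R+\varepsilon/2$ and $\sigma_0=\sigma+\varepsilon/(2\nu)$. Since $\beta=\varepsilon/2$,
\[
m(Y)=R(Y)+R(Z)-d(Y_0,B)=2\nu\,\sigma(Y,Z)\ge0 .
\]
Choose $y,y',b$ attaining $\mu(Y,Y',Z)$. Lemma~\ref{lem:triple} gives (b). By the triangle inequality,
\[
\sigma(Y,Z)+\sigma(Y',Z)\le\sigma(Y,Y')+\varepsilon/\nu .
\]
So Lemma~\ref{lem:triple} also gives $3\mu\le2\sigma(Y,Y')+\varepsilon/\nu=2\sigma_0(Y,Y')$, which is (a).
\end{proof}

\subsection{Handling a Tight Run}\label{sec:run}

The next observation is the doubling rule.

\begin{obs}\label{obs:splice}
Suppose that $X$ rides an arc $e$ of the current phase and incurs cost $x$ after $e$. Suppose that a single server starting at the endpoint of $e$ can handle the later arcs at cost $w\le x/2$, riding the latest one. Then there is an affordable switch.
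\end{obs}
\begin{proof}
Let $X'$ follow $X$ up to the end of $e$ and then follow this server. By Observation~\ref{obs:drift},
\[
d(X,X')\le x+w\le3(x-w)=G(X)-G(X').\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:run}
If there is a tight run, then there is an affordable switch.
\end{lemma}
\begin{proof}
Let $W$ be a tight run.

\paragraph{Case 1: Some arc of the phase is ridden by both $X$ and $W$.}
Let $e$ be the last such arc. Let $x$ and $w$ be the costs of $X$ and $W$ after $e$, and let $\ell$ be the counted length after $e$. Since $\tau(W)$ was non-negative at the end of $e$ and is $0$ now, $3w\le\ell$. Every arc after $e$ is paid by $X$ or by $W$, so $x+w\ge\ell$. Thus $x\ge2w$, and Observation~\ref{obs:splice} applies.

\paragraph{Case 2: There is no such arc.}
Then $c(X)+c(W)\ge\Delta=\frac32a(W)+3c(W)$, that is, $2c(X)\ge3a(W)+4c(W)$. Both runs start in $B$, so $d(X,W)\le a(X)+c(X)+a(W)+c(W)$. Hence
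\[
G(X)-G(W)-d(X,W)\ \ge\ a(X)+2c(X)-3a(W)-4c(W)\ \ge\ 0,
\]
and the switch to $W$ is affordable.
\end{proof}

\subsection{Handling a Tight Pair}\label{sec:pair}

\begin{lemma}\label{lem:pair}
If there is a tight pair, then there is an affordable switch or an affordable restart.
\end{lemma}
\begin{proof}
Let $Y,Y'$ be a tight pair. Write $q=c(Y)+c(Y')$ and $\sigma_0=\sigma_0(Y,Y')\ge0$, and take $y,y',b,\mu$ from Lemma~\ref{lem:start}. Since $\sigma(Y,Y')=0$ now, \eqref{eq:growth} gives
\begin{equation}\label{eq:long}
\sigma_0+3q\le\Delta .
\end{equation}

Call an arc of the phase \emph{common} if both $Y$ and $Y'$ ride it. Let $e_1,\dots,e_n$ be the common arcs in order, so that $e_n$ is the latest arc. They divide the phase into $n$ \emph{stretches}, where stretch $i$ ends with $e_i$. Let $q_i$ be the total cost of $Y$ and $Y'$ in stretch $i$, so that $\sum_iq_i=q$.

In each stretch we \emph{mark} one server of $Y$ and one of $Y'$. In stretch~$1$, these are the servers that start at $y$ and $y'$. In stretch $i\ge2$, they are the two servers that rode $e_{i-1}$, so they start the stretch at the same point. Stretch $i$ is \emph{good} if at least one of its marked servers rides $e_i$, and \emph{bad} otherwise. We need two facts.
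\begin{enumerate}[(i)]
\item \emph{If stretch $i$ is good, then a single server can handle it at cost at most $q_i$, riding $e_i$.} It starts at the position of a marked server that rides $e_i$ and copies that server. Its moves are moves of $Y$ or of $Y'$. Each arc that it pays is not common, and so is also paid by $Y$ or $Y'$.
\item \emph{If stretch $1$ is bad, then now $d(Y,Y')\le\mu+q$. If a stretch $i\ge2$ is bad, then now $d(Y,Y')\le q$.} In a bad stretch $i$, the two unmarked servers ride $e_i$. So at its end, $d(Y,Y')$ equals the distance between the marked servers. During the stretch, a marked server is displaced only by its own moves and by riding arcs that the other schedule pays. Hence the distance between the marked servers has increased by at most $q_i$. At the start it was at most $\mu$ if $i=1$, and $0$ if $i\ge2$. Observation~\ref{obs:drift} accounts for the later stretches.
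\end{enumerate}

\paragraph{Case 1: All stretches are good.}
Let the base server at $b$ jump to $y$ or $y'$, as required by (i), and then handle all stretches as in (i). This is a run $W$ that rides the latest arc. By Lemma~\ref{lem:start}(a) and~\eqref{eq:long},
\[
\tau(W)\le\tfrac32\mu+3q-\Delta\le\sigma_0+3q-\Delta\le0 .
\]
By (I2), $W$ is a tight run, and Lemma~\ref{lem:run} applies.

\paragraph{Case 2: Stretches $2,\dots,n$ are good, and $X$ rides a common arc.}
Let $e_i$ be the last common arc that $X$ rides. We have $i<n$, because $X$ paid the latest arc. Let $q'=\sum_{j>i}q_j$, and let $\ell$ be the counted length after $e_i$. Invariant (I1) at the end of $e_i$, together with~\eqref{eq:growth}, gives $3q'\le\ell$.

After $e_i$, the arcs that are not common have total length at most $q'$, and $X$ pays all the common ones. So the cost of $X$ after $e_i$ is at least $\ell-q'\ge2q'$. By (i), a single server starting at the endpoint of $e_i$ can handle the later arcs at cost at most $q'$, riding $e_n$. Observation~\ref{obs:splice} applies.

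\paragraph{Case 3: Neither of the above.}
We show that a restart at $Y$ or at $Y'$ is affordable. Let $\bar m=(m(Y)+m(Y'))/2$. We first claim that
\begin{equation}\label{eq:surplus}
\tfrac23\tau(X)+\bar m+\sqrt5\,q\ \ge\ \sqrt5\,d(Y,Y').
\end{equation}
If a stretch $i\ge2$ is bad, this follows from (ii), since $\tau(X)$ and $\bar m$ are non-negative. Otherwise, stretch~$1$ is bad and $X$ pays every common arc. Then $c(X)\ge\Delta-q$, and~\eqref{eq:long} gives
\[
\tau(X)\ \ge\ 3c(X)-\Delta\ \ge\ 2\Delta-3q\ \ge\ 2\sigma_0 .
\]
By Lemma~\ref{lem:start}(b), $\bar m\ge\nu(3\mu-\sigma_0)$. Therefore
\[
\tfrac23\tau(X)+\bar m\ \ge\ \big(\tfrac43-\nu\big)\sigma_0+3\nu\mu\ \ge\ \sqrt5\,\mu ,
\]
and~\eqref{eq:surplus} again follows from (ii).

Now let $Z\in\{Y,Y'\}$. We use Observation~\ref{obs:drift}, the definition of the margin, and the identity $R(Z)=R_0(Z)+\kappa c(Z)-\nu\Delta$ to get
\begin{align*}
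d(X,Z)&\le a(X)+c(X)+d(Z_0,B)+c(Z)\\
&=a(X)+c(X)+\beta+\nu\Delta+R(Z)-(\kappa-1)c(Z)-m(Z).
\end{align*}
Subtracting this from~\eqref{eq:bank} and using $\kappa-1=2\sqrt5$ yields
\[
\kappa\nu T-\ALG-d(X,Z)-(1+\sqrt5)R(Z)\ \ge\ \tfrac23\tau(X)+m(Z)+2\sqrt5\,c(Z)-(2+\sqrt5)R(Z).
\]
The pair is tight, so $R(Y)+R(Y')=d(Y,Y')$. The average of the right side over $Z=Y$ and $Z=Y'$ is therefore
\[
\tfrac23\tau(X)+\bar m+\sqrt5\,q-\Big(1+\tfrac{\sqrt5}{2}\Big)d(Y,Y').
\]
This is non-negative by~\eqref{eq:surplus}, because $1+\sqrt5/2<\sqrt5$. So~\eqref{eq:restart} holds for at least one of $Y$ and $Y'$.
\end{proof}

\subsection{Finalizing the Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:run} and~\ref{lem:pair}, the algorithm can always carry out Step~2, so the invariants hold throughout. Every term on the right side of~\eqref{eq:bank} is non-negative, which gives $\ALG\le\kappa\nu T$. Invariant (I1) with $Y'=Y$ gives $\nu T\le\kappa\cdot\cost(Y)$ for every schedule $Y$. Hence
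\[
\ALG\ \le\ \kappa^2\min_Y\cost(Y)\ =\ (21+4\sqrt5)\min_Y\cost(Y),
\]
and Lemma~\ref{lem:relay} completes the proof.
\end{proof}

\section{Lower Bound}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}.

\subsection{The Token Game}

We use the following form of the reduction in~\cite{CK19}. There are $k$ tokens in $\ell_1$, initially all at the origin. The algorithm and the adversary each sit on a token, and tokens at the same point are interchangeable. In one step, the adversary moves a token from its position $z$ to a point $z'$. A player sitting on that token must go to the resulting position of a token of its choice, and pays the distance from $z$. A player on another token stays where it is.

A lazy $k$-taxi algorithm plays this game as follows. It has one taxi at the last drop-off point, and one at every token except the token on which it sits. To move a token from $z$ to $z'$, we request a ride from the last drop-off point to $z'$, and then the ride $(z,z)$. The first request is free. The second is also free unless the algorithm sits on the moved token. In that case a taxi comes to $z$ from $z'$ or from another token, and the vacated token is the algorithm's new seat. The costs agree, and the adversary's taxis can follow its own seat in the same way. It therefore suffices to prove the lower bound for the token game.

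An \emph{attack} is a deterministic strategy of the online adversary with the following properties. It stops within a bounded number of steps. At that time all tokens are at a single point, whose norm is at least $1$ and equals the adversary's cost. An attack has only finitely many possible plays.

\begin{lemma}\label{lem:attack}
For every $k$ and every $D'<D_k$, there is a finite set of attacks such that every randomized algorithm has $\E[\ALG]>D'\cdot\E[\ADV]$ against at least one of them.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Play translated attacks one after another, each chosen by Lemma~\ref{lem:attack} against the algorithm conditioned on the history. Then $\E[\ALG]\ge D'\cdot\E[\ADV]$, and $\E[\ADV]$ grows without bound. This holds for every $D'<D_k$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:attack}}

It is enough to find one successful attack for each algorithm. Indeed, a randomized algorithm assigns to each history a distribution over at most $k$ choices, so the algorithms form a compact product of simplices. For a fixed attack, $\E[\ALG]-D'\cdot\E[\ADV]$ is a continuous function on this space. Finitely many of the open sets on which these functions are positive then cover the space.

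We proceed by induction on $k$. For $k=1$, move the token by distance $1$. Let $k\ge2$. We may assume $D'>2D_{k-1}+3$. By~\eqref{eq:Dk}, there is $0<D<D_{k-1}$ with
\begin{equation}\label{eq:disc}
(D'-2D-3)^2<8D+8 .
\end{equation}
Take the finite set of attacks for $k-1$ tokens and ratio $D$. Scale all of them by a factor $\delta>0$ so small that neither player pays more than $1/2$ in any play.

\paragraph{The Instance.}
Fix an algorithm. We grow two branches, numbered $0$ and $1$, on disjoint sets of coordinates. The \emph{length} of a branch is the norm of its tip. We begin by moving one token to a unit vector, the tip of branch~$0$, and the other $k-1$ tokens to another unit vector, the tip of branch~$1$.

In stage $i=1,2,\dots$, branch $i\bmod2$ is \emph{active} and has $k-1$ tokens at its tip. As long as the algorithm is in the active branch, we play \emph{rounds} there. A round is one of the scaled attacks, started at the tip and placed in fresh coordinates. It extends the branch by an amount between $\delta$ and $1/2$.

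If the algorithm leaves for the other branch during a round, we finish the round against a substitute player that always chooses the first token. Conditioned on the history, the algorithm together with this substitute is a randomized algorithm for $k-1$ tokens. We choose the round's attack so that the expected cost of this combined algorithm is at least $D$ times the expected extension.

The stage ends with the round in which the algorithm leaves, and we then move $k-2$ tokens to the other tip. Stage~$1$ is empty if the algorithm starts in branch~$0$. Let $L_0=1$, and let $L_i\in[1,\infty]$ be the length of the active branch at the end of stage $i$, with $L_i=\infty$ if that stage never ends.

In the last round of a stage $i\ge2$, the algorithm avoids at most $1/2$ of the combined algorithm's cost. It pays at least $L_{i-1}+L_i-1/2$ for leaving. So it pays at least $L_{i-1}+L_i-1$ more than the combined algorithm.

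\paragraph{The Attacks.}
For $n,J\ge1$, attack $A_{n,J}$ runs this process until stage $n$ ends or $J$ rounds have been played. The adversary sits in branch $(n-1)\bmod2$ throughout. It makes the moves of the scaled attacks while that branch is active, and finally moves all tokens to its tip. Its cost is the length of its branch, which is at most $L_{n-1}$.

The choice of $n$ and $J$ does not affect the process before it stops. We sum the conditional guarantees of the at most $J$ rounds and let $J\to\infty$. If $L_0,\dots,L_{n-1}$ have finite expectations, monotone convergence gives
\[
\liminf_{J\to\infty}\big(\E[\ALG]-D'\cdot\E[\ADV]\big)\ \ge\ \E[F_n],
\]
where
\[
F_n=D(L_{n-1}+L_n-2)+\sum_{i=2}^n(L_{i-1}+L_i-1)-D'L_{n-1}.
\]
If some $L_n$ has infinite expectation, then the first such $n$ has $\E[F_n]=\infty$ and we are done. Otherwise, it suffices to find finitely many weights $p_n\ge0$ such that $\sum_np_nF_n>0$ for all values $L_i\ge1$.

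\paragraph{The Weights.}
Define $Q_0=0$, $Q_1=1$ and
\[
(D+1)Q_{j+1}=(D'-1)Q_j-(D'-D)Q_{j-1}.
\]
The discriminant of this recurrence is
\[
(D'-1)^2-4(D+1)(D'-D)=(D'-2D-3)^2-(8D+8),
\]
which is negative by~\eqref{eq:disc}. The sequence therefore changes sign, so there is a first $N\ge1$ with $Q_{N+1}\le Q_N$. Choose an integer $n_0>N+2D+2$ and set
\[
P_i=\begin{cases}
Q_N& i\le n_0,\\
Q_{n_0+N+1-i}& n_0<i\le n_0+N,\\
0& i>n_0+N,
\end{cases}
\qquad\qquad p_n=P_n-P_{n+1}.
\]
The weights $p_n$ are non-negative, vanish outside $n_0<n\le n_0+N$, and sum to $Q_N$. For $n$ in this range, $L_i\ge1$ gives
\[
F_n\ \ge\ (n_0-2-2D-N)+D(L_{n-1}+L_n)-D'L_{n-1}+L_{n_0}+\sum_{i=n_0+1}^n(L_{i-1}+L_i).
\]
The constant term is positive. In the weighted sum of the right sides, the coefficient of $L_i$ for $n_0\le i\le n_0+N$ is
\[
Dp_i+(D-D')p_{i+1}+P_i+P_{i+1}=(D+1)P_i-(D'-1)P_{i+1}+(D'-D)P_{i+2}.
\]
For $i=n_0+N$ this is $D+1$. For $n_0<i<n_0+N$ it is $0$ by the recurrence. For $i=n_0$ it is $(D+1)(Q_N-Q_{N+1})\ge0$.

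Hence $\sum_np_nF_n>0$, and so $\E[F_n]>0$ for some $n$. For this $n$ and large $J$, attack $A_{n,J}$ has $\E[\ALG]>D'\cdot\E[\ADV]$. This proves Lemma~\ref{lem:attack}.\qed

\end{document}
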